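# Error bounds for the pressure of a hot scalar field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resummed calculations of the pressure of a hot massless scalar field are much more stable than perturbation theory, and they have been conjectured to lie close to the exact result. We prove a quantitative form of this conjecture at weak coupling. In lattice $g^2\phi^4$ theory in 3+1 dimensions, the $L$-loop 2PI pressure ($L\ge3$) differs from the exact one by at most $C^LL!\,g^{L+3}T^4\ln^3(\Lambda/gT)$, for cutoffs $\Lambda$ up to $Te^{c/g}$. The power of $g$ is optimal for $L\ge4$, and truncating at $L\sim1/g$ leaves an exponentially small error. The proof combines an exact flow equation with skeleton inequalities.

## 1. Introduction

The massless scalar field with a $g^2\phi^4$ interaction is the usual testing ground for calculations of the pressure of a hot plasma. Two kinds of results are available for it, and neither tells us how far a calculation lies from the true pressure.

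The first is the weak coupling series. It is known through order $g^8\ln g$ [1], and its resummation has been organized formally at arbitrary order [2]. Successive terms oscillate, and no estimate of the remainder comes with them.

The second comes from self-consistent methods. Blaizot [3] reported that the pressure, plotted against the thermal mass, is nearly the same in two truncations of the exact renormalization group (LPA and BMW) and in the two-loop 2PI approximation. He suggested that the remaining corrections are very small, and this was stated as a conjecture in [4]. Calculations at three and four loops [5, 6] support it at moderate coupling. However, all this evidence compares one approximation with another.

In this paper we compare the 2PI approximations with the functional integral itself. We bound their errors, for both the pressure and the thermal mass, at every loop order up to $L\sim1/g$. The bounds are non-perturbative and hold in infinite volume. The cutoff enters them only through a logarithm, although the pressure is the difference of two quantities of order $\Lambda^4$. The coupling must be small, so the strong coupling part of the conjecture remains open.

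The closest rigorous work is that of Brydges, Fröhlich and Sokal [7] and of Bovier and Felder [8], who used skeleton inequalities to control massive $\phi^4$ theory in two and three dimensions. Lin and Lindsey [9] proved that the skeleton series is asymptotic on a fixed finite set of sites. The critical behavior of the four-dimensional theory at zero temperature is also under control [10]. To our knowledge, no remainder bound has been given for the resummed thermal pressure.

Section 2 collects the estimates on diagrams. Section 3 applies them along the flow, and the results are stated in Sect. 3.6.

## 2. Weak coupling estimates

### 2.1 The model and its scales

We use lattice units, $\Lambda=1$. The action is
$$
\mathcal S=\sum_x\Big\{\tfrac12\sum_\alpha(\phi_{x+e_\alpha}-\phi_x)^2+\tfrac12r\phi_x^2+g^2\phi_x^4\Big\},\tag{2.1}
$$
on $\mathbb Z_N\times\mathbb Z^3$ at temperature $T=1/N$, and on $\mathbb Z^4$ at $T=0$. The infinite volume limit is taken with $\phi=0$ outside growing boxes. The exact propagators are $H_T$ and $H_0$, and $\chi=\sum_xH(x)$.

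The massless theory has $r=r_c\equiv\inf\{r:\chi_0<\infty\}$. Its thermal mass is given by $m^2=1/\chi_T$, the curvature of the effective potential at the origin. Its pressure $P$ is $\ln Z$ per site, minus the same quantity at $T=0$.

Throughout we assume
$$
0<g\le g_0,\qquad 3\le N\le e^{c/g},\qquad 2\le L\le c/g,\tag{2.2}
$$
and we set
$$
M_*=T^2(Lg)^L,\qquad \ell=\ln(1/M_*),\qquad n=\lfloor a/g\rfloor .
$$
The absolute constants $a$, $c$, $g_0$ are chosen small, in this order. Since $g\ell\le2c+c\ln(1/c)$, we can arrange that $g\ell\le a/4$. Then
$$
L<n,\qquad e^{-n}\le M_*^3,\qquad M_*\le4g^2T^2,\qquad \ln(N/g)\le\ell\le L\ln(N/g).\tag{2.3}
$$
The symbols $\lesssim$, $\asymp$, $O(\cdot)$ and $C$ involve absolute constants only.

The flow will be parametrized by a zero temperature mass $M\ge M_*$. With it we associate
$$
\mu=M+gT,\qquad B=\ell+\frac T\mu\le\frac2g,\qquad \theta=\frac{T^2}{(1+MN)^4}.
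$$
These measure the thermal mass, the one-loop bubble, and the thermal part of $\langle\phi^2\rangle$.

We write $\hat p^2=\sum_\alpha4\sin^2(p_\alpha/2)$, and $\int_p$ for the normalized momentum integral, which includes a Matsubara sum at $T>0$. Functions of $x$ are even in each coordinate. Points of the thermal lattice are represented in the slab $|x_0|\le N/2$. A thermal self-energy is regarded as a kernel on $\mathbb Z^4$ supported in this slab, with values on the two faces shared equally. Conversely, $f^T(x)=\sum_jf(x+jNe_0)$ is the periodization of $f$.

With $\langle x\rangle=1+|x|$, define the envelopes
$$
w_0=\frac{\langle x\rangle^{-2}}{(1+M|x|)^4},\qquad w_T=\frac{\langle x\rangle^{-2}+T\langle x\rangle^{-1}}{(1+\mu|x|)^4}.
$$
Summing over $\mathbb Z^4$ and over the slab, respectively, gives
$$
\sum_x(1+M|x|)^4w_0^2\lesssim\ell,\qquad \sum_{|x|\le R}(1+\mu|x|)^4w_T^2\lesssim\ell+T\min(R,1/\mu).\tag{2.4}
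$$
Let $D_z$ be the free propagator $1/(\hat p^2+z)$ on $\mathbb Z^4$. It obeys the standard bound $|D_z|\lesssim\langle x\rangle^{-2}(1+\nu|x|)^{-4}$ when $\mathrm{Re}\,z\asymp|z|\gtrsim\nu^2$. If a function $f$ obeys this bound with $\nu=\mu$, then $|f^T|\lesssim w_T$. If it does so with $\nu=M$, then $|f^T-f|\lesssim\theta$ on the slab.

### 2.2 Skeleton expansion and correlation inequalities

Let $\Pi_k[G]$ be the sum of the one-particle irreducible self-energy diagrams with $k$ vertices, lines $G$, and no self-energy insertions. Thus $\Pi_1=12g^2G(0)\delta_{x,0}$ and $\Pi_2=-96g^4G(x)^3$. All diagrams of order $k$ have the sign $(-1)^{k+1}$. Counting Wick contractions shows that their total weight is at most $k!(Cg^2)^k$.

We use three known facts (see [11] for a review).

(i) *Griffiths and Lebowitz inequalities.* One has $H\ge0$ and $\langle\phi_x\phi_y;\phi_u^2\rangle\ge0$. The propagator increases with the volume, and for $r>0$ it is bounded by the free one. The function $1/\chi$ is non-decreasing and Lipschitz in $r$, with constant 1.

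(ii) *Infrared bound* [12]. For $r>r_c$, $H_0(x)\lesssim\langle x\rangle^{-2}$.

(iii) *Skeleton inequalities* [7, 8]. In finite volume, for any $g$ and $r$, the partial sums of the skeleton expansion of the connected four-point function $U$, with exact propagators on the lines, are alternately upper and lower bounds on $U$. The first two are
$$
0\ge U(x_1,\dots,x_4)\ge-24g^2\sum_v\prod_iH(x_i,v).
$$

By (iii), a truncation error never exceeds the first omitted term. When $\chi<\infty$ this survives the infinite volume limit, by monotone convergence. The Dyson–Schwinger equation, which involves $\langle\phi_x^3\phi_0\rangle=3H(0)H(x)+U(x,x,x,0)$, then takes the form
$$
\Big(\hat p^2+r+\sum_{k<n}\hat\Pi_k[H]\Big)\hat H=1-\hat{\mathcal R},\qquad |\mathcal R(x)|\le\big(|\Pi_n[H]|*H\big)(x).\tag{2.5}
$$

### 2.3 Bounds on skeleton diagrams

Take a diagram of $\Pi_k$, $k\ge2$, and join its end points $0$ and $x$ by an auxiliary line. The resulting graph is 4-regular, so every cut contains an even number of lines. A cut with two lines would exhibit a self-energy insertion or one-particle reducibility. Every cut therefore contains at least four lines.

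Now delete the auxiliary line and any other line $e$. For every partition of the vertices into $s$ classes, at least $2s-2$ of the remaining lines join different classes. By the theorem of Nash-Williams and Tutte [13], this guarantees two edge-disjoint spanning trees. They exhaust the $2k-2$ remaining lines. (Such decompositions are familiar from the study of Feynman periods [14].)

Put a function $f_{e'}$ on each line and sum over all vertices but one. The Cauchy–Schwarz inequality between the two trees gives
$$
\sum_{\rm positions}\ \prod_{e'}|f_{e'}|\le\|f_e\|_\infty\prod_{e'\ne e}\|f_{e'}\|_2 .\tag{2.6}
$$
If $\|G\|_2^2,\|G'\|_2^2\lesssim\beta$, replacing one line at a time yields
$$
\|\Pi_k[G]-\Pi_k[G']\|_1\le k!(Cg^2)^k\beta^{k-1}\|G-G'\|_\infty .\tag{2.7}
$$
This includes the cases $k=1$ and $G'=0$.

We also need the moments $[\Sigma]_\nu=\sum_x|x|^2(1+\nu|x|)^4|\Sigma(x)|$. In each configuration choose $e$ to be a longest line, so that $|x|\le k|x_e|$. Each tree contains a path from $0$ to $x$, whence $(1+\nu|x|)^4\le\prod_{e'\ne e}(1+\nu|x_{e'}|)^2$. We use (2.4), (2.6), and the bounds $|x|^2w_0\le1$, $|x|^2w_T\lesssim B$. For $|G_0|\lesssim w_0$ and $|G_T|\lesssim w_T$ they give
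$$
[\Pi_k[G_0]]_M\le k!(Cg^2)^k\ell^{k-1},\qquad [\Pi_k[G_T]]_\mu\le k!(Cg^2B)^k.\tag{2.8}
$$

### 2.4 The thermal part of a diagram

Suppose in addition that $|G_T-G_0|\lesssim\theta$ on the slab. We claim that the quadratic divergences cancel, in the form
$$
\|\Pi_k[G_T]-\Pi_k[G_0]\|_1\le k!(Cg^2)^k\,\ell B^{k-2}\,\theta\qquad(k\ge2).\tag{2.9}
$$
Let $R_j=2^jN/4k$, and absorb powers of $k$ into $C^k$.

A configuration in which no line is longer than $R_0$ has diameter less than $N/4$. Such configurations are the same on the two lattices. Replacing one line at a time and using (2.6), their contribution to the difference is at most $C^k\ell^{k-1}\theta$ per diagram.

The other configurations are bounded separately on each lattice. Suppose that the longest line has length in $(R_j,2R_j]$, and take it as $e$ in (2.6). At $T>0$ it is bounded by $CkTR_j^{-1}(1+\mu R_j)^{-4}$. The other lines have length at most $2R_j$, so by (2.4) they give $C^kB^{k-2}(\ell+TR_j)$. The sum over $j$ is at most
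$$
C^kB^{k-2}\sum_{j\ge0}\frac{\ell T/R_j+T^2}{(1+\mu R_j)^4}\le C^kB^{k-2}\big(\ell+\ln(2+T/\mu)\big)\theta ,
$$
and $\ln(2+T/\mu)\lesssim\ell$. At $T=0$ the same argument gives $C^k\ell^{k-1}\sum_jR_j^{-2}(1+MR_j)^{-4}\le C^k\ell^{k-1}\theta$. This proves (2.9).

### 2.5 Dressed propagators

For a kernel $\Sigma$ on $\mathbb Z^4$, put $S(p)=\hat\Sigma(p)-\hat\Sigma(0)$, and let $E_z[\Sigma]$ be the propagator $1/(\hat p^2+z+S)$. Assume that $\mathrm{Re}\,z\asymp|z|\gtrsim\nu^2$, that $\nu\ge M_*$, and that $\varepsilon=[\Sigma]_\nu$ is small. Then
$$
\hat E_z=\hat D_z\,(1+O(\varepsilon)),\qquad |E_z-D_z|\lesssim\frac{\varepsilon\ell}{\langle x\rangle^2(1+\nu|x|)^4}.\tag{2.10}
$$
We obtain the decay from derivatives in momentum space, as is customary in the lace expansion [15].

Let $q^2=|p|^2+|z|$ and $\bar\nu=\min(\nu,1)$. Since $\Sigma$ is even,
$$
|S|\lesssim\varepsilon|p|^2,\qquad|\partial S|\lesssim\varepsilon|p|,\qquad|\partial^jS|\lesssim\varepsilon\bar\nu^{2-j}\quad(2\le j\le6).
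$$
The function $\hat p^2$ obeys the same bounds with $\varepsilon=1$. The first statement of (2.10) follows.

Apply the Leibniz rule to $\hat E_z-\hat D_z=-S\hat E_z\hat D_z$. The first two derivatives cost $1/q$ each, and every further one costs at most $1/\bar\nu$. Hence $|\partial^j(\hat E_z-\hat D_z)|\lesssim\varepsilon\bar\nu^{2-j}q^{-4}$ for $2\le j\le6$. As $\int_pq^{-4}\lesssim\ell(1+\nu)^{-4}$, the cases $j=2$ and $j=6$ give the second statement for $x\ne0$. At $x=0$ it follows from the first.

## 3. Control of the renormalization group flow

### 3.1 The flow equation

We take the constant regulator $R_\kappa=\kappa^2$, which shifts $r$ to $r_c+\kappa^2$. At vanishing field, the exact flow equation [16] says that the $r$-derivative of $\ln Z$ per site is $-\frac12H(0)$. The sites decouple as $r\to\infty$, so that
$$
P=\frac12\int_{r_c}^\infty dr\,\big[H_T(0)-H_0(0)\big].\tag{3.1}
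$$

The 2PI approximations are truncations of such flows [17]. At $L$ loops one solves the gap equation
$$
\hat G^{-1}=\hat p^2+r+\sum_{k<L}\hat\Pi_k[G],\tag{3.2}
$$
which is the stationarity condition for
$$
F[G]=\frac12\int_p\big[\ln\hat G^{-1}+(\hat p^2+r)\hat G\big]+\sum_{k<L}\Phi_k[G],\qquad \Phi_k=\frac1{4k}\sum_x\Pi_k[G](x)G(x).
$$
The bare mass $r=r_L(M)$ is fixed at zero temperature by $\hat G_0(0)=M^{-2}$, and the same $r$ is used at temperature $T$. We define
$$
m_L^2=1/\hat G_T(0),\qquad P_L=F[G_0]-F[G_T],\qquad\text{at }M=M_*.
$$
We stop at the very small mass $M_*$ because the truncated equations need not have a solution at $M=0$. The exact quantities $m$ and $P$ refer to the strictly massless theory.

### 3.2 Approximations

Write $z=1/\hat G_T(0)$ and $\Delta=G_T(0)-G_0(0)$. At two loops, $r_2=M^2-12g^2D_{M^2}(0)$ and
$$
z_2=M^2+12g^2\Delta_2,\qquad\Delta_2=D^T_{z_2}(0)-D_{M^2}(0).\tag{3.3}
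$$
By monotonicity there is a unique solution, and $0\le\Delta_2\lesssim\theta$. Moreover $z_2\asymp\mu^2$. This is clear for $M\ge gT$. For $M\le gT$ it follows from $D^T_{z_2}(0)-D_{z_2}(0)\gtrsim T^2$ and $D_{M^2}(0)-D_{z_2}(0)\lesssim\ell(z_2-M^2)$.

To treat all higher orders at once, we use the self-energy $\Pi_1+\Sigma$, where $\Sigma=\sum_{k=2}^{n-1}t_k\Pi_k$. The weights $t_k$ are complex and satisfy
$$
\sum_{k=2}^{n-1}|t_k|\,k!\,(C_0g^2B)^{k-2}\le8.\tag{3.4}
$$
Here $C_0$ exceeds the constants in (2.7)–(2.9), and $a$ is so small that $nC_0g^2B\le\frac12$. Every loop order up to $n$ then satisfies (3.4). Write $\Sigma_0$ and $\Sigma_T$ for $\Sigma$ evaluated on $G_0$ and $G_T$. Under the hypotheses of Sect. 2.4,
$$
[\Sigma_0]_M\lesssim g^4\ell,\qquad[\Sigma_T]_\mu\lesssim g^2,\qquad\|\Sigma_T-\Sigma_0\|_1\lesssim g^4\ell\theta.\tag{3.5}
$$

We solve the gap equations with the Earle–Hamilton theorem [18]: a holomorphic map that sends a bounded domain of a Banach space strictly inside itself has a unique fixed point, which is attracting. By the implicit function theorem, the fixed point is then holomorphic in the $t_k$.

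*Zero temperature.* Here (3.4) is needed only with $\ell$ in place of $B$. By (2.10) and (3.5), the map $G\mapsto E_{M^2}[\Sigma[G]]$ sends the ball $\sup|G-D_{M^2}|/w_0<1$ into a ball of radius $O(g^4\ell^2)$. Its fixed point $G_0$ solves the gap equation with
$$
r=M^2-12g^2G_0(0)-\hat\Sigma_0(0)=r_2+O(g^4\ell).
$$

Compare two masses $M$ and $M'$, and put $d=|M^2-M'^2|$. The resolvent identity and (2.7) give
$$
\|G_0-G_0'\|_\infty\lesssim\ell\,(d+\|\Sigma_0-\Sigma_0'\|_1),\qquad\|\Sigma_0-\Sigma_0'\|_1\lesssim g^4\ell\,\|G_0-G_0'\|_\infty .
$$
Thus $\|\Sigma_0-\Sigma_0'\|_1\lesssim g^4\ell^2d$. The resolvent identity also shows that $G_0(0)-G'_0(0)$ equals its free value up to $O(g^4\ell^3d)$. In the sense of difference quotients, therefore,
$$
\frac{dr}{dM^2}=\frac{dr_2}{dM^2}+O(g^4\ell^2)=1+O(g^2\ell).\tag{3.6}
$$

*Finite temperature.* Consider the pairs $(z,G)$ with
$$
|z-z_2|<g^{5/2}\theta,\qquad\sup|G|/w_T<K,\qquad\sup_{\rm slab}|G-G_0|<K\theta .
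$$
For a large absolute constant $K$ this domain is not empty: it contains $z_2$ paired with $G_0$ cut off at $|x|=N$. The constants in (2.7)–(2.9), and hence $C_0$, are fixed after $K$. With $\Sigma_T=\Sigma[G]$, define
$$
G'=\big(E_z[\Sigma_T]\big)^T,\qquad z'=M^2+12g^2\big[G'(0)-G_0(0)\big]+\hat\Sigma_T(0)-\hat\Sigma_0(0).
$$
A fixed point solves the thermal gap equation with the bare mass found above. By (2.10) and (3.5),
$$
G'=D^T_z+O(g^2\ell)\,w_T.\tag{3.7}
$$

Next put $E=E_z[\Sigma_0]$ and write, on the slab,
$$
G'-G_0=(G'-E^T)+(E^T-E)+(E-G_0).
$$
The three terms are estimated as follows.

- By the resolvent identity, the first is $O(B\|\Sigma_T-\Sigma_0\|_1)=O(g^4\ell B\theta)$.
- By (2.10) with $\nu=M$, the second is $D^T_z-D_z+O(g^4\ell^2\theta)$.
- The third has Fourier transform $(M^2-z)\hat E\hat G_0$, with $|z-M^2|\lesssim g^2\theta$. It equals $D_z-D_{M^2}+O(g^6\ell^2\theta)$.

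Adding them gives
$$
G'-G_0=D^T_z-D_{M^2}+O(g^4\ell B\theta),
$$
and comparison with (3.3) then gives
$$
|z'-z_2|\lesssim g^2B|z-z_2|+g^4\ell\theta .
$$
The bounds $|D_z^T|\lesssim w_T$ and $|D^T_z-D_{M^2}|\lesssim\theta$ do not involve $K$. For large $K$ and small $g$, the domain is therefore mapped strictly inside itself. At the fixed point,
$$
|z-z_2|\lesssim g^4\ell\theta,\qquad|\Delta-\Delta_2|\lesssim g^4\ell B\theta,\qquad|\Delta|\lesssim\theta.\tag{3.8}
$$

These are the solutions meant in Sect. 3.1. They are real for real $t_k$, by uniqueness. Subtracting two gap equations and using (2.7), with $g^2B\ll1$, shows that they are locally Lipschitz in $r$. Stationarity then gives $dF/dr=\frac12G(0)$. Since $F[G_0]-F[G_T]\to0$ as $M\to\infty$, we obtain the counterpart of (3.1):
$$
P_L=\frac12\int_{M_*^2}^\infty dM^2\,\frac{dr_L}{dM^2}\,\Delta_L .\tag{3.9}
$$

### 3.3 Dependence on the loop order

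The estimates above compare every admissible self-energy with the two-loop one. Analyticity converts them into estimates at any order.

Take $t_k=1$ for $k<L$ and $t_k=t$ for $L\le k<n$. Then $t=0$ is the $L$-loop approximation and $t=1$ the $n$-loop one. The numbers $k!(C_0g^2B)^{k-2}$ decrease at least by half at each step. Hence (3.4) holds for
$$
|t|\le\tau\equiv\frac2{L!\,(C_0g^2B)^{L-2}},
$$
and $\tau\ge1$. By the Schwarz lemma, a holomorphic function bounded by $A$ on this disc changes by at most $2A/\tau$ between $t=0$ and $t=1$.

We apply this at each $M$ to the differences in (3.6) and (3.8):
$$
|z_n-z_L|\le C^LL!\,g^{2L}\ell B^{L-2}\theta,\tag{3.10}
$$
$$
|\Delta_n-\Delta_L|+\theta\Big|\frac{d(r_n-r_L)}{dM^2}\Big|\le C^LL!\,g^{2L}\ell B^{L-1}\theta .
$$
The integral $T^{-4}\int dM^2\,\theta\,(T/\mu)^j$ is $O(1)$ for $j\le1$, $O(\ell)$ for $j=2$, and $O(g^{2-j})$ for $j\ge3$. Inserting this in (3.9) gives
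$$
|P_n-P_L|\le C^LL!\,T^4\big[(g^2\ell)^L+g^{L+3}\ell\big].\tag{3.11}
$$
The first term comes from the hard modes and the second from the scale $gT$.

### 3.4 Comparison with the exact theory

We now compare the $n$-loop solution $G$ with the exact propagator $H$ at the same bare mass $r=r_n(M)$. Both lattices are treated together. At $T=0$ let $\nu=M$ and $b=\|D_{M^2}\|_2^2$. At $T>0$ let $\nu=\mu$ and $b=\|D^T_{\mu^2}\|_2^2$. In both cases $b\lesssim B$, $|\hat G|\lesssim\nu^{-2}$, and $\|G\|_2\le K_1\sqrt b$ with an absolute constant $K_1$.

Suppose that
$$
\chi<\infty,\qquad\|H\|_2\le(K_1+2)\sqrt b.\tag{3.12}
$$
Using (2.7) and $\|H\|_\infty\le\|H\|_2$, we find for small $a$
$$
\|\Pi_n[H]\|_1\le(Cng)^n\le e^{-n}\equiv\rho .
$$
Let $W=\sum_{k<n}(\Pi_k[H]-\Pi_k[G])$. By (2.7), $\|W\|_1\lesssim g^2\|H-G\|_\infty$. Subtracting the gap equation from (2.5) gives
$$
\hat H-\hat G=-\hat G\,(\hat W\hat H+\hat{\mathcal R}),\qquad\|\mathcal R\|_2\le\rho\|H\|_2,\qquad\|\mathcal R\|_1\le\rho\chi .
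$$
The Cauchy–Schwarz inequality yields $\|H-G\|_\infty\lesssim b\,(g^2\|H-G\|_\infty+\rho)$. Since $g^2b\ll1$, it follows that $\|W\|_1\lesssim\rho$ and
$$
\begin{gathered}
\|H-G\|_\infty\lesssim b\rho,\qquad\|H-G\|_2\lesssim\nu^{-2}\rho\sqrt b,\\
\Big|\frac1\chi-\frac1{\hat G(0)}\Big|\lesssim\rho,\qquad|\hat H-\hat G|\lesssim\nu^{-4}\rho .
\end{gathered}\tag{3.13}
$$
Because $\rho\le M_*^3$, this improves (3.12) to $1/\chi\gtrsim\nu^2$ and $\|H\|_2\le(K_1+1)\sqrt b$.

The hypothesis (3.12) holds for large $M$, since $H$ is bounded by the free propagator and $r/M^2\to1$. By (i), $1/\chi$ is continuous in $r$. So is $\|H\|_2$ while $\chi<\infty$, because $H$ is monotone in $r$ and its increments in $\ell^2$ are bounded by those of $\chi$. By continuity, (3.13) holds for all $M\ge M_*$.

Put $r_*=r_n(M_*)$. As $\int dM^2\,b\lesssim1$, the part $r\ge r_*$ of (3.1) equals $P_n+O(\rho)$.

### 3.5 The end of the flow

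It remains to show that $r_*$ is close to $r_c$. The bubble diverges at $r_c$, so we use a version of the Aizenman–Graham argument [19] localized to a cube.

Let $f$ be the indicator function of a cube $Q$ in $\mathbb Z^4$ of side $s=\lceil1/M_*\rceil$, and let $X(r)=s^{-4}(f,H_0f)$. By (3.13), $\hat H_0\gtrsim s^2$ for $|p|\le1/s$ at $r=r_*$. Since $\hat H_0\ge0$, we have $X(r_*)\gtrsim s^2$.

Differentiating in $r$ inserts $\frac12\sum_u\phi_u^2$. By (i) we may discard the terms with $u\notin Q$, and (iii) bounds the others:
$$
-\frac{dX}{dr}\ge s^{-4}\sum_{u\in Q}\Big[(H_0f)_u^2-12g^2\sum_v(H_0f)_v^2\,H_0(v-u)^2\Big].
$$
This is derived in finite volume and passes to the limit in integrated form. The first term is at least $X^2$, by Jensen's inequality. By (ii), $(H_0f)_v\lesssim s^4(s+|v-u|)^{-2}$ for $u\in Q$, so the second term is $O(g^2s^4\ln s)$.

Now $g^2\ln s\ll1$, and $X$ grows as $r$ decreases. Thus $-dX/dr\ge X^2/2$ on $(r_c,r_*)$. Since $X$ is finite there,
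$$
0<r_*-r_c\le2/X(r_*)\lesssim M_*^2 .
$$

By (i) and (3.13), $1/\chi_T=m_n^2+O(M_*^2)\asymp g^2T^2$ throughout $[r_c,r_*]$. On this interval $H_T(0)$ varies by at most the variation of $\chi_T$, which is $O(M_*^2/g^4T^4)=O(1)$. By (ii), $H_0(0)\lesssim1$ as well. The remaining part of (3.1) is therefore $O(M_*^2)$, and
$$
|P-P_n|+|m^2-m_n^2|\lesssim M_*^2=T^4(Lg)^{2L}.\tag{3.14}
$$

### 3.6 Results

We combine (3.10), (3.11) and (3.14), using (2.3), $B\le2/g$, $g\ell\le1$ and $L^L\le e^LL!$. Restoring the cutoff $\Lambda=NT$ gives the main result.

**Theorem.** *There are absolute constants $g_0,c,C>0$ with the following property. Let $0<g\le g_0$, $3\le\Lambda/T\le e^{c/g}$ and $2\le L\le c/g$. Then the $L$-loop gap equations have the solution constructed in Sect. 3.2. The exact thermal mass satisfies $m\asymp gT$, and*
$$
|m^2-m_L^2|\le C^LL!\;g^{L+2}\,T^2\ln\frac\Lambda{gT},\tag{3.15}
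$$
$$
|P-P_2|\le C\,g^4T^4\ln^2\frac\Lambda{gT},\tag{3.16}
$$
$$
|P-P_L|\le C^LL!\;g^{L+3}\,T^4\ln^3\frac\Lambda{gT}\qquad(L\ge3).\tag{3.17}
$$

If $\Lambda/T$ is at most a power of $1/g$, the six-loop error is $O(g^9\ln^3(1/g))\,T^4$. This is beyond the last known term of the weak coupling series. Taking $L=\lfloor c/g\rfloor$, with $c$ small enough, gives
$$
|P-P_L|\le e^{-L}\,T^4,\qquad|m^2-m_L^2|\le e^{-L}\,T^2 ,
$$
so the error is then smaller than any power of $g$.

*The pressure as a function of the thermal mass.* Let $P_{\rm free}(m)$ be the pressure of a free lattice field of mass $m$, and let $I(m)=D^T_{m^2}(0)-D_{m^2}(0)$. Evaluating $F$ at two loops gives
$$
P_2=P_{\rm free}(m_2)+\tfrac14y\,\Delta_2+\frac12\int_p\Big[y\hat D_{M_*^2}-\ln\big(1+y\hat D_{M_*^2}\big)\Big],\qquad y=m_2^2-M_*^2 ,
$$
where the integral is at $T=0$. That integral is $O(m_2^4\ell)$, and $\Delta_2=I(m_2)+O(m_2^2\ell)$. By (3.15), replacing $m_2$ by $m$ costs $O(g^4T^4\ell)$. With (3.16), the *exact* pressure and thermal mass therefore obey
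$$
P=P_{\rm free}(m)+\tfrac14m^2I(m)+O\big(m^4\ln^2(\Lambda/m)\big).\tag{3.18}
$$
The coupling has dropped out. The first two terms reproduce, to this accuracy, the two-loop curve in Fig. 4 of [3], and the last bounds its distance from the true curve.

*Optimality of the exponent.* Fix $N$ and $L\ge4$, let $g\to0$, and allow constants to depend on $N$ and $L$. We show that
$$
(-1)^L(P-P_L)\asymp g^{L+3}T^4.\tag{3.19}
$$
Keep $M_*$ fixed. Take $t_k=1$ for $k<L$, $t_L=t\in[0,1]$, and all other weights zero. By stationarity, the corresponding pressure $P(t)$ obeys
$$
\frac{dP(t)}{dt}=\Phi_L[G_0]-\Phi_L[G_T]-\frac12\Delta\,\frac{\partial r}{\partial t}.
$$
The first term is $O(g^{2L}\ell^{L-1})$ by (2.7). So is the last, by Cauchy's estimate, since $r-r_2=O(g^4\ell)$ on a disc of radius of order $(g^2\ell)^{2-L}$. Both are $o(g^{L+3})$.

For the middle term, the argument of Sect. 2.3 allows us to delete any two lines of a diagram of $\Phi_L$. Delete the two longest, and sum over the dyadic length $R\ge1$ of the shorter of them. With lines $w_T$, the diagram is bounded by a constant times
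$$
\sum_RR^{-2}\big(\ell+\min(R,1/g)\big)^{L-1}\lesssim g^{3-L}.
$$
By (3.7), then, $\Phi_L[G_T]=\Phi_L[D^T_z]+o(g^{L+3})$, and $|\Phi_L[D_z^T]|\lesssim g^{L+3}$.

Conversely, all diagrams of $\Phi_L[D^T_z]$ have the sign $(-1)^{L+1}$, and $D^T_z(x)\gtrsim g$ for $|x|\le1/g$. Keeping only configurations of this size gives
$$
|\Phi_L[D^T_z]|\gtrsim g^{2L}\,g^{-3(L-1)}\,g^{2L}=g^{L+3}.
$$
Hence $(-1)^L(P(1)-P_L)\asymp g^{L+3}$. Finally, (3.14) and (3.11), the latter applied at order $L+1$ with the same $M_*$, give $P-P(1)=o(g^{L+3})$. This proves (3.19). In this limit, successive 2PI approximations from four loops on bracket the exact pressure.

*Limitations.* We have not evaluated $g_0$, and the proof does not reach the couplings of order one explored numerically in [3, 4]. It concerns the 2PI truncations, not the LPA or BMW equations. The restriction $\Lambda/T\le e^{c/g}$ arises because the remainder $e^{-n}$ must beat powers of the cutoff. Going beyond it would require following the running of the coupling along the flow.

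## References

[1] J. O. Andersen, L. Kyllingstad and L. E. Leganger, JHEP 0908 (2009) 066.

[2] J. Reinbach and H. Schulz, arXiv:hep-ph/9703414.

[3] J.-P. Blaizot, *Exact renormalization group at finite temperature*, arXiv:0912.3896.

[4] J.-P. Blaizot, A. Ipp and N. Wschebor, arXiv:1007.0991.

[5] J. Berges, S. Borsányi, U. Reinosa and J. Serreau, arXiv:hep-ph/0409123.

[6] M. E. Carrington, B. A. Meggison and D. Pickering, arXiv:1603.02085.

[7] D. C. Brydges, J. Fröhlich and A. D. Sokal, Commun. Math. Phys. 91 (1983) 117; ibid. 141.

[8] A. Bovier and G. Felder, Commun. Math. Phys. 93 (1984) 259.

[9] L. Lin and M. Lindsey, arXiv:1809.02901.

[10] R. Bauerschmidt, D. C. Brydges and G. Slade, J. Stat. Phys. 157 (2014) 692.

[11] R. Fernández, J. Fröhlich and A. D. Sokal, *Random Walks, Critical Phenomena, and Triviality in Quantum Field Theory*, Springer, 1992.

[12] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. 50 (1976) 79; A. D. Sokal, Ann. Inst. H. Poincaré A 37 (1982) 317.

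[13] C. St. J. A. Nash-Williams, J. London Math. Soc. 36 (1961) 445; W. T. Tutte, ibid. 221.

[14] E. Panzer and K. Yeats, arXiv:2304.05299.

[15] T. Hara, Ann. Probab. 36 (2008) 530.

[16] C. Wetterich, Phys. Lett. B 301 (1993) 90.

[17] J.-P. Blaizot, J. M. Pawlowski and U. Reinosa, Phys. Lett. B 696 (2011) 523.

[18] C. J. Earle and R. S. Hamilton, Proc. Sympos. Pure Math. 16 (1970) 61.

[19] M. Aizenman and R. Graham, Nucl. Phys. B 225 (1983) 261.
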